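\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Diameter Bounds for Mean Curvature Flow\\ via the Entropy of a Heat Flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
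We give a short proof of Du's theorem: a mean curvature flow of closed embedded hypersurfaces in $\R^{n+1}$ with only neck and conical singularities has bounded intrinsic diameter, and bounded curvature in $L^{n-1}$, up to the first singular time. The earlier proof controls the axis of every neck across all scales by a {\L}ojasiewicz inequality. We instead bound the logarithm of the total length of the necks by differentiating the entropy of a Euclidean heat flow twice, and Huisken's monotonicity formula controls the error. The singularities enter only through a qualitative condition on self-similar blowup limits. In $\R^3$ this condition follows from the multiplicity one theorem of Bamler--Kleiner, so we also obtain a short proof of the diameter bound of Huang--Jiang.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\M=\{M_t\}_{t\in[0,T)}$ is a smooth mean curvature flow of closed, connected, embedded hypersurfaces in $\R^{n+1}$, where $n\geq 2$ and $T<\infty$ is the first singular time. The hypersurfaces remain in a fixed ball. This does not bound their intrinsic distance $d_t$, since a thin tube might wiggle at more and more scales as $t\nearrow T$.

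\begin{conjecture}[bounded diameter conjecture]
The quantity $\diam(M_t,d_t)$ is bounded on $[0,T)$.
\end{conjecture}

Topping \cite{Top08} showed that every closed connected hypersurface $M\subset\R^{n+1}$ satisfies
\begin{equation}\label{topping}
\diam(M,d_M)\leq C(n)\int_M|\bH|^{n-1},
\end{equation}
so it suffices to bound the second fundamental form $A$ in $L^{n-1}$.

Gianniotis--Haslhofer \cite{GH20} proved both bounds for two-convex flows. They follow each neck backwards in time and control the tilt of its axis with the {\L}ojasiewicz inequality of Colding--Minicozzi \cite{CM15}. Du \cite{Du21} extended this method to flows with neck and conical singularities. More recently, Huang--Jiang \cite{HJ25} settled the conjecture for $n=2$ and proved several further sharp estimates. Their covering argument comes from the theory of neck decompositions (see also Fang--Li \cite{FL25}). It relies on the multiplicity one theorem \cite{BK23}, the uniqueness of cylindrical tangent flows \cite{CM15}, and a gap theorem for shrinkers \cite{BW17}.

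\subsection{Main results}

By a \emph{neck} we mean the flow $\{S^{n-1}(\sqrt{-2(n-1)t})\times\R\}_{t<0}$, up to rotation. A smooth embedded shrinker $\Sigma$ is \emph{asymptotically conical} if, as $t\nearrow0$, the hypersurfaces $\sqrt{-t}\,\Sigma$ converge in $C^\infty_{\rm loc}(\R^{n+1}\setminus\{0\})$, with multiplicity one, to the cone over a smooth closed hypersurface of $S^n$.

\begin{definition}[neck and conical singularities]
A singular point $(x_0,T)$ is of \emph{neck type} if one of its tangent flows is a neck of multiplicity one. It is of \emph{conical type} if one of its tangent flows is $\{\sqrt{-t}\,\Sigma\}_{t<0}$ with multiplicity one, for an asymptotically conical shrinker $\Sigma$.
\end{definition}

Our purpose is a simpler proof of the main results of \cite{Du21}.

\begin{theorem}[diameter and curvature bounds, Du \cite{Du21}]\label{main}
If all singularities of $\M$ at time $T$ are of neck or conical type, then
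\begin{equation}\label{bounds}
\sup_{t\in[0,T)}\diam(M_t,d_t)<\infty
\qquad\text{and}\qquad
\sup_{t\in[0,T)}\int_{M_t}|A|^{n-1}<\infty .
\end{equation}
\end{theorem}

We deduce this from a criterion involving only \emph{limit shrinkers}, the self-similarly shrinking blowup limits of $\M$ (Definition \ref{limit}).

\begin{theorem}[criterion]\label{criterion}
The bounds \eqref{bounds} hold whenever $\M$ has the following property:
\begin{equation}\label{star}
\text{every limit shrinker that splits off a line is a plane or a neck, of multiplicity one.}\tag{$*$}
\end{equation}
\end{theorem}

For surfaces \eqref{star} is automatic by \cite{BK23}, and we recover \cite[Thm 1.2 (1), (2)]{HJ25}.

\begin{corollary}[surfaces, Huang--Jiang \cite{HJ25}]\label{surfaces}
For $n=2$, the bounds \eqref{bounds} hold with no assumption on the singularities.
\end{corollary}

\subsection{Ideas and key ingredients}

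Fix a time $t<T$. We cover the high curvature part of $M_t$ by balls and must bound the sum of their radii. The integrand in Huisken's formula is a quadratic function of the center point. So, at each scale, centers whose Gaussian density barely changes lie close to a line, and the squared distance is bounded by the change of density. In each ball we keep a segment of this line. We then run the heat equation in $\R^{n+1}$, starting from normalized length measure on the segments. The second derivative of the entropy bounds the logarithm of their total length by an averaged sum, over all scales, of squared distances to lines. By monotonicity this sum telescopes. The logarithm is the reason that a \emph{bounded} total change of density is enough, with no smallness and no control of any individual axis.

The proof of Theorem \ref{criterion} uses only the monotonicity formula, Brakke's compactness theorem, the local regularity theorem and \eqref{topping}. To check \eqref{star} for Theorem \ref{main} we quote the list of blowup limits at a neck \cite{CHH22,CHHW22} and the uniqueness of conical tangent flows \cite{CS21}. These are deep results, also used in \cite{Du21}, and {\L}ojasiewicz inequalities enter their proofs. Here they serve only to identify the limit shrinkers, and Corollary \ref{surfaces} does not invoke them. The axis tilt estimate, the backwards stability of necks, the decomposition into tubes and caps, and the graphical estimates near conical points of \cite{Du21} are not needed.

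Several ideas are borrowed. Lemma \ref{line} is a parabolic version of the $L^2$ best approximation estimate of Naber--Valtorta \cite{NV17}. The induction on density in Section \ref{completion} is a standard device of quantitative stratification \cite{CHN13,NV17}, and \cite{HJ25} first applied coverings of this kind to the diameter. Proposition \ref{length} takes the place of a traveling salesman or Reifenberg theorem \cite{Jon90,BJ94,NV17}. The identities in its proof are classical \cite{BE85,GSV05}, and its functional is a variant of the $\mathcal W$-entropy of the heat equation \cite{Ni04}. Entropy along the heat flow is used for a different problem of geometric measure theory in \cite{DGPR26}. We have not found Proposition \ref{length} itself in the literature.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{prelim} fixes notation and recalls standard facts.
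\item Section \ref{models} verifies \eqref{star} in the settings of Theorem \ref{main} and Corollary \ref{surfaces}.
\item Section \ref{entropy} proves the entropy estimate for length.
\item Section \ref{compactness} draws two quantitative consequences from \eqref{star}.
\item Section \ref{covering} covers the high curvature region.
\item Section \ref{completion} finishes the proofs.
\end{itemize}

\section{Preliminaries}\label{prelim}

Balls $B(a,\rho)\subset\R^{n+1}$ are open, $\nu$ is a unit normal, and $\bH$ is the mean curvature vector. Constants may depend on $\M$, but never on the time, point or scale under consideration.

For $x\in\R^{n+1}$ and $0<\sigma\leq\sqrt t$, the Gaussian density ratio is
\[
\theta_t(x,\sigma)=\int_{M_{t-\sigma^2}}(4\pi\sigma^2)^{-n/2}e^{-|z-x|^2/4\sigma^2}\,d\mathcal H^n(z).
\]
We extend it as a constant for $\sigma\geq\sqrt t$, and drop the subscript when $t$ is fixed.

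\begin{theorem}[monotonicity formula, \cite{Hui90}]
For $z\in M_{t-\tau}$ put $F_x=2\tau\bH+(z-x)^\perp$. If $0<a<b\leq\sqrt t$, then
\begin{equation}\label{mono}
\theta_t(x,b)-\theta_t(x,a)=\int_{a^2}^{b^2}\int_{M_{t-\tau}}|F_x|^2\,\frac{e^{-|z-x|^2/4\tau}}{4\tau^2(4\pi\tau)^{n/2}}\,d\mathcal H^n(z)\,d\tau .
\end{equation}
\end{theorem}

Note that $F_x-F_y=(y-x)^\perp$. The function $\theta_t(x,\cdot)$ is continuous and nondecreasing, and tends to $1$ as $\sigma\to0$ if $x\in M_t$. Moreover, with $\Lambda$ the supremum of all Gaussian integrals of $M_0$,
\begin{equation}\label{area}
\theta_t(x,\sigma)\leq\Lambda,\qquad \mathcal H^n(M_t\cap B(a,\rho))\leq C\rho^n .
\end{equation}

\begin{theorem}[local regularity, \cite{Whi05}]\label{regularity}
There are $\vartheta>1$ and $C<\infty$ such that, if $x\in M_t$, $\sigma\leq\sqrt t$ and $\theta_t(x,\sigma)\leq\vartheta$, then $|A|(x,t)\leq C/\sigma$.
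\end{theorem}

The usual statement assumes a density bound at all nearby earlier points. That bound follows from the one at $x$ because, by \eqref{area}, Gaussian integrals over $M_{t-\sigma^2}$ vary uniformly continuously with center and scale, in units of $\sigma$. We fix $\vartheta$ smaller than the Gaussian density of a neck.

\begin{definition}[limit flows and limit shrinkers]\label{limit}
Let $t_i\in[T/2,T)$, $x_i\in M_{t_i}$ and $\sigma_i\to0$. By \eqref{area} and Brakke's compactness theorem \cite{Ilm94}, the flows
\[
\M^i=\{\sigma_i^{-1}(M_{t_i+\sigma_i^2t}-x_i)\}_{t<0}
\]
subconverge to an integral Brakke flow $\N=\{\mu_t\}_{t<0}$, called a \emph{limit flow}. We write $\theta_\N(x,\sigma)$ for its density ratios based at $(x,0)$. We call $\N$ a \emph{limit shrinker} if $\theta_\N(0,\cdot)$ is constant, and call this constant its \emph{density}. We say that $\N$ \emph{splits off a line} if the measure $d\mu_t\,dt$ is invariant under all translations in some spatial direction.
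\end{definition}

We use the following standard facts \cite{Ilm95,Whi97,Whi05}. Density ratios converge under the convergence $\M^i\to\N$. A limit shrinker is self-similar about the origin, and it is a multiplicity one plane if its density is $1$. Every limit flow $\N$ has a blowdown, which by a diagonal argument is a limit shrinker; its density is $\sup_\sigma\theta_\N(0,\sigma)$.

\begin{lemma}[splitting]\label{splitting}
Let $\M^i\to\N$, $v_i\to v\neq0$ and $b\leq0$. Suppose that the integral of $\langle v_i,\nu\rangle^2$ over $\M^i$ tends to zero on compact subsets of $\R^{n+1}\times(-\infty,b)$. Then $\N$ is invariant in the direction $v$ for $t<b$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R^{n+1}\times(-\infty,b))$, the divergence theorem on each time slice gives
\[
\iint_{\M^i}\langle D\phi,v_i\rangle=\iint_{\M^i}\langle v_i,\nu\rangle\,\langle D\phi-\phi\bH,\nu\rangle .
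\]
By \eqref{mono} and \eqref{area}, $\iint|\bH|^2$ is locally bounded uniformly in $i$. So the right side tends to zero, and $\iint\langle D\phi,v\rangle\,d\mu_t\,dt=0$.
\end{proof}

\section{Limit shrinkers}\label{models}

We quote three theorems. The first is part of the solution of the mean-convex neighborhood conjecture. It is \cite[Thm 1.6]{CHH22} for $n=2$ and is proved in \cite{CHHW22} for $n\geq3$; see also \cite{BL25}.

\begin{theorem}[limit flows at a neck, \cite{CHH22,CHHW22}]\label{necks}
If $(x_i,t_i)$ converges to a singularity of neck type, then every resulting limit flow has multiplicity one and is a plane, a round shrinking sphere, a round shrinking $S^{n-1}\times\R$, a bowl soliton or an ancient oval.
\end{theorem}

\begin{theorem}[uniqueness of conical tangent flows, {\cite[Thm 1.1]{CS21}}]\label{cones}
At a singularity of conical type the tangent flow is unique.
\end{theorem}

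\begin{theorem}[multiplicity one, {\cite[Thm 1.2]{BK23}}]\label{multone}
If $n=2$, then almost every time slice of a limit flow is a smooth, properly embedded surface of multiplicity one.
\end{theorem}

\begin{proposition}[verification of \eqref{star}]\label{verify}
Property \eqref{star} holds (i) if all singularities at time $T$ are of neck or conical type, and (ii) whenever $n=2$.
\end{proposition}

\begin{proof}
Let $\N$ be a limit shrinker that splits off a line.

(i) We may assume that $(x_i,t_i)\to X_0$. If $X_0$ is regular, then $\N$ is a plane. If $X_0$ is of neck type, then Theorem \ref{necks} leaves only the plane and the neck, since the other models contain no line.

Let $X_0=(x_0,T)$ be of conical type, with tangent flow $\mathcal S=\{\sqrt{-t}\,\Sigma\}$. By Theorem \ref{cones} and local regularity, the rescalings of $\M$ about $X_0$ converge smoothly to $\mathcal S$ at negative times, along every sequence of scales tending to zero. Put $d_i=|x_i-x_0|+\sqrt{T-t_i}$. Passing to a subsequence, there are two cases.

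If $d_i/\sigma_i$ is bounded, then $\N$ is a space-time translate of $\mathcal S$, so $\Sigma$ splits off a line. Since the curvature of $\Sigma$ tends to zero at infinity, $\Sigma$ is flat. Thus $\N$ is a plane.

If $d_i/\sigma_i\to\infty$, rescale about $X_0$ by $1/d_i$. The points $(x_i,t_i)$ then subconverge to a point $X$ other than the space-time origin. Away from the origin, $\mathcal S$ is smooth and of multiplicity one up to and including time $0$, so its Gaussian density at $X$ is at most $1$. For each $\rho>0$, monotonicity gives
\[
\theta_\N(0,1)=\lim\theta_{t_i}(x_i,\sigma_i)\leq\lim\theta_{t_i}(x_i,\rho d_i),
\]
and the right side is the density ratio of $\mathcal S$ at $X$ and scale $\rho$. Letting $\rho\to0$ shows that $\N$ has density $1$, so it is a plane.

(ii) By Theorem \ref{multone}, $\N=\{\sqrt{-t}\,\Gamma\times\R\}$ with multiplicity one, for a properly embedded shrinking curve $\Gamma\subset\R^2$. Each component of $\Gamma$ is a line through the origin or the circle of radius $\sqrt2$ about the origin \cite{AL86}. Any two of these meet, so $\Gamma$ has one component.
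\end{proof}

\section{Length and entropy}\label{entropy}

This section does not involve the flow. Let $N\geq2$, and let $G_s(z)=(4\pi s)^{-N/2}e^{-|z|^2/4s}$ be the heat kernel of $\R^N$.

\begin{proposition}[length estimate]\label{length}
Let $E\subset\R^N$ be a union of finitely many disjoint compact segments, of total length $L>0$, contained in a ball of radius $16$. Let $\mu$ be length measure on $E$ divided by $L$, and put
\[
\beta(y,s)=\inf_{\ell}\int\dist(x,\ell)^2\,G_s(x-y)\,d\mu(x),
\]
the infimum being over all affine lines. Then
\[
\log L\leq C(N)+\frac12\int_0^1\int_{\R^N}\beta(y,s)\,dy\,\frac{ds}{s^2}.
\]
\end{proposition}

\begin{proof}
Let $u=G_s*\mu$ and $f=\log u$, and consider the entropy and the Fisher information
\[
h(s)=-\int uf,\qquad J(s)=\int u|\nabla f|^2=-\int u\,\Delta f .
\]
Since $\mu$ has compact support, $u$ has Gaussian decay while $f$ and its derivatives grow polynomially, so we may integrate by parts freely. The identities $(\partial_s-\Delta)(-uf)=u|\nabla f|^2$ and $(\partial_s-\Delta)(u|\nabla f|^2)=-2u|\nabla^2f|^2$ give
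\[
h'=J,\qquad J'=-2\int u|\nabla^2f|^2 .
\]
Let $2sV(y,s)$ be the covariance matrix of the probability measure $u(y,s)^{-1}G_s(x-y)\,d\mu(x)$. Differentiating $f$ twice gives
\[
-2s\nabla^2f=I-V .
\]
As $V\geq0$, we have $2sJ=\int u\tr(I-V)\leq N$.

Given a line $\ell$, choose coordinates in which it is parallel to the last axis. Then
\[
|I-V|^2\geq\sum_{k<N}(1-V_{kk})^2\geq N-1-2\sum_{k<N}V_{kk}.
\]
The variance of a coordinate is at most its mean square distance from any constant, so
\[
2su\sum_{k<N}V_{kk}\leq\int\dist(x,\ell)^2\,G_s(x-y)\,d\mu(x).
\]
Taking the infimum over $\ell$ yields $u|I-V|^2\geq(N-1)u-\beta/s$. Hence the function $\mathcal W=h-sJ-\frac{N-1}2\log s$ satisfies
\begin{equation}\label{Wprime}
\mathcal W'(s)=\frac1{2s}\int u|I-V|^2-\frac{N-1}{2s}\geq-\frac1{2s^2}\int\beta(y,s)\,dy .
\end{equation}

It remains to evaluate $\mathcal W$ at both ends. Center the ball at the origin. Then $-f(y,1)\leq C(N)(1+|y|^2)$, so $\mathcal W(1)\leq h(1)\leq C(N)$. Next, there is $d>0$ such that each point is at distance at least $d$ from all segments but one. So for all small $s$,
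\[
u\leq L^{-1}(4\pi s)^{-(N-1)/2}+(4\pi s)^{-N/2}e^{-d^2/4s}\leq L^{-1}s^{-(N-1)/2}.
\]
For such $s$ we get $h(s)\geq\log L+\frac{N-1}2\log s$, and so $\mathcal W(s)\geq\log L-N/2$. Integrating \eqref{Wprime} from $s$ to $1$ completes the proof.
\end{proof}

\section{Lines and pinched points}\label{compactness}

From now on we assume \eqref{star}, and $t$ denotes a time in $[T/2,T)$.

\begin{lemma}[approximation by a line]\label{line}
There are $R\geq2+\sqrt{2/T}$ and $C_1<\infty$ with the following property. If $y\in M_t$, $\sigma\leq R^{-2}$ and $\theta(y,\sigma)\geq\vartheta$, then there is a line $\ell(y,\sigma)$ such that, for all $x\in\R^{n+1}$,
\begin{equation}\label{lineest}
\dist\big(x,\ell(y,\sigma)\big)^2\leq C_1\,\sigma^2\,e^{|x-y|^2/2\sigma^2}\,\big(\theta(x,R\sigma)-\theta(x,\sigma)\big).
\end{equation}
\end{lemma}

\begin{proof}
Translate and rescale so that $y=0$ and $\sigma=1$, and put
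\[
q(x)=\int_1^{R^2}\int_{M_{t-\tau}\cap B(0,R)}|F_x|^2,\qquad
Q(v)=\int_1^{R^2}\int_{M_{t-\tau}\cap B(0,R)}\langle v,\nu\rangle^2 .
\]
Then $q$ is a nonnegative quadratic polynomial with quadratic part $Q$. On the domain of integration the weight in \eqref{mono} is at least $c(R)e^{-|x|^2/2}$, so
\begin{equation}\label{qbound}
q(x)\leq C(R)\,e^{|x|^2/2}\big(\theta(x,R)-\theta(x,1)\big).
\end{equation}

We claim that for some large $R$, independent of $t$, $y$ and $\sigma$, the second smallest eigenvalue of $Q$ is at least $1/R$. Otherwise, take counterexamples with $R=i\to\infty$. They subconverge to a limit flow $\N$ with $\theta_\N(0,1)\geq\vartheta$. By Lemma \ref{splitting}, $\N$ is invariant in two orthogonal directions at times less than $-1$. A blowdown of $\N$ is then a limit shrinker of density at least $\vartheta$ that is invariant in two directions. It is neither a multiplicity one plane nor a neck, contrary to \eqref{star}.

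Now let $x_*$ minimize $q$, and let $\ell$ be the line through $x_*$ along a lowest eigenvector of $Q$. Then $q(x)\geq Q(x-x_*)\geq\dist(x,\ell)^2/R$. Together with \eqref{qbound} this gives \eqref{lineest}.
\end{proof}

We fix one line $\ell(y,\sigma)$ for each such pair. We also fix an integer $k\geq16C_1\Lambda$ and set $K=R^k$. The next lemma says that, close to a point of controlled curvature, the much more singular points of almost constant density form a single small cluster.

\begin{lemma}[pinched points]\label{pinched}
For each $\eps\in(0,1)$ there is $\eta\in(0,1/R)$ with the following property. If $x\in M_t$, $\sigma\leq\eta^2$ and $\theta(x,\sigma/K)\leq\vartheta$, then any two points of
\[
P(x,\sigma)=\Big\{y\in M_t\cap B(x,5\sigma):\ \theta(y,\eta\sigma)\geq\max\{\vartheta,\ \theta(y,\sigma/\eta)-\eta\}\Big\}
\]
are at distance less than $\eps\sigma$.
\end{lemma}

\begin{proof}
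Otherwise there are counterexamples with $\eta_i\to0$ and points $y_i,y_i'\in P(x_i,\sigma_i)$ satisfying $|y_i-y_i'|\geq\eps\sigma_i$. Rescale by $1/\sigma_i$ about $(y_i,t_i)$. Along a subsequence, the flows converge to a limit shrinker $\N$ of density at least $\vartheta$, and the rescaled points $x_i$ and $y_i'$ converge to points $x$ and $y'\neq0$.

By \eqref{mono}, both $F_{y_i}$ and $F_{y_i'}$ tend to zero locally in $L^2$ after rescaling. So does their difference $(y_i'-y_i)^\perp$. By Lemma \ref{splitting}, $\N$ splits off a line, and by \eqref{star} it is a neck.

The Gaussian density of a neck at $(x,0)$ is zero if $x$ is off the axis, and exceeds $\vartheta$ if $x$ is on the axis. But $x_i\in M_{t_i}$ and $\theta_{t_i}(x_i,\sigma_i/K)\leq\vartheta$, so $1\leq\theta_\N(x,r)\leq\vartheta$ for all $r\leq1/K$. This is a contradiction.
\end{proof}

\section{Covering the high curvature region}\label{covering}

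\begin{proposition}[covering]\label{cover}
There is $C_2\geq1$ such that, for all $a\in\R^{n+1}$ and $0<\rho\leq R^{-2}$, the set
\[
S=\{x\in M_t\cap B(a,\rho):\ \theta(x,\rho/K)>\vartheta\}
\]
can be covered by countably many balls $B(x_i,5\sigma_i)$ with
\[
x_i\in M_t,\qquad\sigma_i\leq\rho,\qquad\theta(x_i,\sigma_i/K)\leq\vartheta,\qquad\sum_i\sigma_i\leq C_2\,\rho .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the balls.} For $x\in S$ choose $r\in(0,\rho/K)$ with $\theta(x,r)=\vartheta$. By \eqref{area} and the pigeonhole principle, one of the scales $r,Rr,\dots,R^{k-1}r$, which we call $\sigma_x$, satisfies
\begin{equation}\label{pigeon}
\theta(x,R\sigma_x)-\theta(x,\sigma_x)\leq\frac{\Lambda}{k}\leq\frac1{16C_1}.
\end{equation}
Also $\sigma_x\leq\rho$ and $\theta(x,\sigma_x/K)\leq\vartheta\leq\theta(x,\sigma_x)$. Vitali's lemma selects disjoint balls $B(x_i,\sigma_i)$, with $\sigma_i=\sigma_{x_i}$, whose fivefold enlargements cover $S$. It suffices to bound $\sum\sigma_i$ over a finite subfamily. Since \eqref{lineest} is scale invariant, we may rescale so that $\rho=8$. Lemma \ref{line} then applies at all scales $\sigma\leq8$.

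\medskip
\emph{Step 2: the segments.} By \eqref{lineest} and \eqref{pigeon}, the line $\ell(x_i,\sigma_i)$ passes within $\sigma_i/4$ of $x_i$. Hence the segment
\[
I_i=\ell(x_i,\sigma_i)\cap\overline{B}(x_i,\sigma_i/2)
\]
has length at least $\sigma_i/2$. These segments are disjoint and lie in $B(a,16)$. Let $E$ be their union, and let $L$, $\mu$, $\beta$ be as in Proposition \ref{length}, with $N=n+1$. As $\sum\sigma_i\leq2L$, we need to bound $L$.

\medskip
\emph{Step 3: a line for each point and scale.} Fix $y\in\R^{n+1}$ and $s\in(0,1)$. Let $I_j$ be a segment nearest to $y$, and put
\[
\sigma=\max\{\sigma_j,8\sqrt s\},\qquad\ell=\ell(x_j,\sigma).
\]
This line is defined because $\sigma\leq8$ and $\theta(x_j,\sigma)\geq\vartheta$. Let $x\in E$ and write $x-y=\sqrt s\,z$. By the choice of $j$ we have $\dist(x,I_j)\leq2\sqrt s\,|z|$. Therefore $|x-x_j|\leq2\sqrt s\,|z|+\sigma/2$, and
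\[
\frac{|x-x_j|^2}{2\sigma^2}\leq\frac12\Big(\frac{|z|}4+\frac12\Big)^2\leq\frac{|z|^2}{16}+\frac14 .
\]
If $x\notin\ell$, we claim that
\[
8\sqrt s\leq\sigma\leq8(1+|z|)\sqrt s .
\]
This is clear when $\sigma=8\sqrt s$. When $\sigma=\sigma_j$ we have $I_j\subset\ell$, so $x$ lies on another segment and hence outside $B(x_j,\sigma_j)$. Then $\sigma_j/2\leq\dist(x,I_j)\leq2\sqrt s\,|z|$, which proves the claim.

Put $\kappa(z)=R(1+|z|)$. By \eqref{lineest} and monotonicity, every $x\in E$ satisfies
\begin{equation}\label{pointwise}
\dist(x,\ell)^2\leq C\,s\,(1+|z|)^2e^{|z|^2/16}\,\Big(\theta\big(x,8\kappa(z)\sqrt s\big)-\theta\big(x,8\sqrt s\big)\Big).
\end{equation}
(For $x\in\ell$ this is trivial.) The right side depends only on $x$, $z$ and $s$.

\medskip
\emph{Step 4: summing over scales.} Since $0\leq\theta\leq\Lambda$, for every $x$ and every $\kappa\geq1$ we have
\[
\int_0^1\Big(\theta\big(x,8\kappa\sqrt s\big)-\theta\big(x,8\sqrt s\big)\Big)\frac{ds}s
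\leq2\int_8^{8\kappa}\theta(x,r)\,\frac{dr}r\leq2\Lambda\log\kappa .
\]
Insert \eqref{pointwise} in the definition of $\beta$. For fixed $x$ and $s$, change variables from $y$ to $z$, so that $G_s(x-y)\,dy=G_1(z)\,dz$, and then integrate in $s$ first. As $\mu$ is a probability measure,
\[
\int_0^1\int\beta(y,s)\,dy\,\frac{ds}{s^2}
\leq C\Lambda\int_{\R^{n+1}}(1+|z|)^2\,e^{|z|^2/16}\,\log\kappa(z)\;G_1(z)\,dz\leq C .
\]
Proposition \ref{length} now gives $L\leq C$.
\end{proof}

\section{Completion of the proof}\label{completion}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\eps=1/(2C_2)$, and let $\eta$ be given by Lemma \ref{pinched}. Fix $t\in[T/2,T)$. For $\lambda\geq\vartheta$ define
\[
U(a,\rho,\lambda)=\{y\in M_t\cap B(a,\rho):\ \theta(y,\rho/\eta)\leq\lambda\},\qquad
m(\lambda)=\sup_{a,\ 0<\rho\leq\eta^2}\ \frac1\rho\int_{U(a,\rho,\lambda)}|A|^{n-1}.
\]
Each $m(\lambda)$ is finite, by \eqref{area} and because $M_t$ is smooth and compact. Theorem \ref{regularity} and \eqref{area} give $m(\vartheta)\leq C$. We claim that
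\begin{equation}\label{recursion}
m(\lambda)\leq C+C\,m(\lambda'),\qquad\text{where }\lambda'=\max\{\vartheta,\lambda-\eta\}.
\end{equation}

Fix $U=U(a,\rho,\lambda)$ with $\rho\leq\eta^2$, and take $S$ and the balls $B(x_i,5\sigma_i)$ from Proposition \ref{cover}. There are three kinds of points in $U$.
\begin{itemize}
\item On $U\setminus S$, Theorem \ref{regularity} gives $|A|\leq CK/\rho$. This set contributes at most $C\rho$ to the integral.
\item By Lemma \ref{pinched}, the set $U\cap P(x_i,\sigma_i)$ lies in one ball of radius $\eps\sigma_i$. Its points satisfy $\theta(y,\eps\sigma_i/\eta)\leq\lambda$, so it contributes at most $\eps\sigma_i\,m(\lambda)$.
\item The other points of $U\cap B(x_i,5\sigma_i)$ satisfy $\theta(y,\eta\sigma_i)\leq\lambda'$, by the definition of $P(x_i,\sigma_i)$. Covering $B(x_i,5\sigma_i)$ by $C(\eta)$ balls of radius $\eta^2\sigma_i$, we see that they contribute at most $C(\eta)\,\sigma_i\,m(\lambda')$.
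\end{itemize}
Summing, and using $\sum\sigma_i\leq C_2\rho$, we obtain
\[
m(\lambda)\leq C+\tfrac12m(\lambda)+C\,m(\lambda').
\]
Since $m(\lambda)$ is finite, \eqref{recursion} follows.

Applying \eqref{recursion} at most $\lceil\Lambda/\eta\rceil$ times bounds $m(\max\{\Lambda,\vartheta\})$ independently of $t$. For $\lambda\geq\Lambda$ the set $U(a,\rho,\lambda)$ is all of $M_t\cap B(a,\rho)$, and a fixed number of balls of radius $\eta^2$ covers every $M_t$. Hence $\int_{M_t}|A|^{n-1}\leq C$ for $t\in[T/2,T)$. On $[0,T/2]$ the same bound holds by smoothness. Finally, \eqref{topping} gives the diameter bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{surfaces}]
In both cases \eqref{star} holds by Proposition \ref{verify}, so Theorem \ref{criterion} applies.
\end{proof}

\end{document}
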